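\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\def\eps{\varepsilon}
\def\pt{\partial}
\def\R{\mathbb R}
\def\la{\langle}
\def\ra{\rangle}
\def\cS{\mathcal S}
\def\cB{\mathcal B}
\def\cE{\mathcal E}
\def\cF{\mathcal F}
\def\sS{\mathscr S}
\def\bN{\mathbf N}
\def\bP{\mathbf P}
\def\vr{\varrho}
\def\vt{\vartheta}
\def\lap{\lessapprox}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}
\title{The Sharp Range of the Point-Vortex Asymptotics\\ for the Boltzmann Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
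Kim and Nguyen derived the Helmholtz--Kirchhoff system from the Boltzmann equation, with a pointwise error bound, when the inverse of the Mach number $\eps$ exceeds a fourfold exponential of the Reynolds number $\kappa^{-1}$. We determine exactly for which parameters their bound can hold. The answer is a power law with a logarithmic correction. We also prove a finer pointwise bound, on any time interval free of vortex collisions. For every scaling $\kappa=\eps^q$, $q>0$, it gives the error $O(\eps^2+\eps\kappa^2)$ away from the vortices. The order $\eps^2$ cannot be improved.
\end{abstract}

\tableofcontents

\section{Introduction}
Hilbert's sixth problem asks, among other things, which motions of a fluid can be recovered from kinetic theory. We study this question for point vortices. Consider
\begin{equation}\label{BE}
\eps\pt_tF+v\cdot\nabla_xF=\frac1{\eps\kappa}Q(F,F),\qquad x\in\R^2,\quad v\in\R^3,
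\end{equation}
where $Q$ is the symmetric bilinear hard-sphere operator,
\[
Q(F,F)=\int_{\R^3\times\mathbb S^2}|(v-v_\star)\cdot\tilde s|\,\{F(v')F(v_\star')-F(v)F(v_\star)\}\,d\tilde s\,dv_\star ,
\]
and $v',v'_\star$ are the velocities after a collision. Let $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$. Formally $F\approx\mu+\eps\mu\,v\cdot u$, where $u$ solves the incompressible Navier--Stokes equations with viscosity $\kappa\eta_0$, and $\eta_0>0$ is determined by $Q$. We refer to \cite{BGL,GS} for the Navier--Stokes limit, and to \cite{Ca,DEL,SR} for limits to smooth Euler flows. Unbounded vorticity was reached in \cite{KL}. Recently Bae and Kim \cite{BK} treated $\kappa=\eps^q$, $0<q<2$, without an expansion, and obtained Delort solutions along subsequences for vorticity of one sign. Their bounds grow like a triple exponential of the maximum of the initial vorticity.

A point-vortex flow has the velocity $u^0(t,x)=\sum_{i=1}^N\alpha_iK_B(x-z_i(t))$, where $\alpha_i\ne0$ and
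\begin{equation}\label{HK}
z_i'=\sum_{j\ne i}\alpha_jK_B(z_i-z_j),\qquad K_B(x)=\frac{x^\perp}{2\pi|x|^2}.
\end{equation}
This system was derived from the Euler equations in \cite{MP}. Gallay \cite{Ga} derived it from the Navier--Stokes equations, with a description of the vortex cores. Expansions to all orders for special configurations are found in \cite{DG,ZZ,DD}. Throughout the paper we fix a solution of \eqref{HK} and \emph{any} $T>0$ such that $|z_i-z_j|\ge d_T>0$ on $[0,T]$ for $i\neq j$. We put $d=d(t,x)=\min_i|x-z_i(t)|$.

The passage from \eqref{BE} to \eqref{HK} is due to Kim and Nguyen \cite{KN}. For $\gamma_0\in(1,2)$, $\rho_1\in(0,\frac14)$ and $c_0=16$, their Theorem 1.1 provides a local solution such that
\begin{equation}\label{KN}
|F-\mu-\eps\mu\,v\cdot u^0|\le C_0\Big\{\frac\eps d\min\Big(1,\frac{e^{-d_T^2/C_0\kappa}}d\Big)+\frac\eps de^{-\frac{d^2}{c_0\kappa(t+1)}}+\eps\sqrt\kappa+\eps^{\gamma_0}\Big\}e^{-\rho_1|v|^2}
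\end{equation}
wherever $d\ge2C_0e^{-d_T^2/C_0\kappa}$. The hypothesis is $\eps\exp\exp\exp(C_0\exp(\kappa^{-1}))\le1$. Our aim is to find the true range of \eqref{KN}, and to describe the limit beyond that range.

\subsection{Main results}
For a core radius $\delta>0$, let
\[
u^\delta(t,x)=\sum_{i=1}^N\alpha_iK_B(x-z_i(t))\Big(1-e^{-\frac{|x-z_i(t)|^2}{4\eta_0(\delta^2+\kappa t)}}\Big),\qquad d_\delta=\min\{1,\delta+d\}.
\]

\begin{theorem}\label{main}
Let $\beta\in(0,\frac14]$ and $\rho_1\in(0,\frac12)$. There are $C,\kappa_0>0$ with the following property. Suppose that $\kappa\le\kappa_0$ and that either
\[
{\rm(A)}\quad\delta=\sqrt\kappa,\quad 0<\eps\le\kappa^{1+\beta},\qquad\text{or}\qquad{\rm(B)}\quad\sqrt\kappa\le\delta\le\kappa^\beta,\quad0<\eps\le\delta^4 .
\]
Then \eqref{BE} has a nonnegative solution $F\in C([0,T];L^\infty(\R^2\times\R^3))$ such that
\begin{equation}\label{est}
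|F-\mu-\eps\mu\,v\cdot u^\delta|\le C\Big(\frac{\eps\delta^4}{d_\delta^3}+\frac{\eps^2}{d_\delta^2}\Big)e^{-\rho_1|v|^2}\qquad\text{on }[0,T]\times\R^2\times\R^3 .
\end{equation}
\end{theorem}

Case (B) covers every power law between $\eps$ and $\kappa$.

\begin{corollary}\label{cor}
Let $q,d_0>0$ and $\rho_1\in(0,\frac12)$. If $\eps^q\le\kappa$ and $\kappa$ is small, there is a nonnegative solution on $[0,T]$ with
\[
|F-\mu-\eps\mu\,v\cdot u^0|\le C(\eps^2+\eps\kappa^2)e^{-\rho_1|v|^2}\qquad\text{for }d\ge d_0 .
\]
Its vorticity $\eps^{-1}\curl\int vF\,dv$ tends to $\sum_i\alpha_i\delta_{z_i(t)}$ in distributions. If $d_0$ is small, there is $c>0$ such that no solution satisfies this bound with $c\eps^2$ in place of $C(\eps^2+\eps\kappa^2)$.
\end{corollary}

Case (A) concerns the core radius used in \cite{KN}. It yields the exact range of \eqref{KN}.

\begin{theorem}\label{sharp}
Let $\gamma_0\in(1,2)$, $\rho_1\in(0,\frac12)$ and $c_0\ge4\eta_0$. For a sequence $(\eps,\kappa)\to0$ the following are equivalent.
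\begin{itemize}
\item[(i)] There is $C_0$ such that, for all but finitely many terms of the sequence, \eqref{BE} has a solution on $[0,T]$ satisfying \eqref{KN}.
\item[(ii)] $\eps=O\big(\kappa^{3/2}|\log\kappa|+(\kappa|\log\kappa|)^{1/(2-\gamma_0)}\big)$.
\end{itemize}
\end{theorem}

\begin{remark}
For $\gamma_0>\frac43$, condition (ii) reads $\eps=O(\kappa^{3/2}|\log\kappa|)$. As $\gamma_0\to1$, it exhausts the range (A). The constant $\eta_0$ is suppressed in the exponent in \cite{KN}. Numerically $\eta_0\approx0.09$, so $c_0=16$ is admissible.
\end{remark}

\begin{remark}
As in \cite{KN}, these are existence statements for prepared data. Our data contain small deformations of the Gaussian cores. Two regimes remain open: cores of radius exactly $\sqrt\kappa$ when $\kappa^{1+o(1)}\le\eps\ll\sqrt\kappa$, and viscosities smaller than every power of $\eps$. By Theorem \ref{sharp}, \eqref{KN} is false in both.
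\end{remark}

\subsection{Difficulties and main ideas}
The velocity gradient in a core is of size $\delta^{-2}$, so a direct energy estimate loses $e^{C/\delta^2}$. We construct an approximate solution with residual $O(\delta^n)$ for any $n$, and prove a stability estimate which loses only a fixed power of $\kappa$. Three mechanisms could produce exponential growth.
\begin{itemize}
\item \emph{Vorticity.} The linearized Euler operator is skew-adjoint for a Gaussian weight \cite{GW}, and this fact underlies \cite{Ga,KN}. A gas creates vorticity with algebraic tails, so that weight is not available. We use a function of the operator to build a conserved norm with a polynomial weight.
\item \emph{Sound.} Acoustic waves exchange energy with the cores. They leave quickly, and we measure this by local energy estimates of Morawetz type \cite{Mo} around moving centers.
\item \emph{Entropy.} A rotating core with nonuniform entropy may have a Rayleigh--Taylor instability. In case (A) we exclude it by using the mixing due to differential rotation. The tool is an arctangent weight in the spirit of \cite{Al,Zi}; see \cite{BCV} for mixing near vortices.
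\end{itemize}
The expansion of the cores follows the method of \cite{Ga,DG}. We also use an effective velocity as in \cite{Ha}, and a decomposition around the local Maxwellian as in \cite{LYY,BK}, carried to high order. The necessity in Theorem \ref{sharp} has a simple source: collisions force $F$ to contain the quadratic part of the local Maxwellian.

\subsection{Organization of the paper}
Section \ref{s2} constructs approximate solutions of the Chapman--Enskog system. Section \ref{s3} proves their linear stability. Section \ref{s4} constructs the Boltzmann solutions and proves the main results. The Appendix contains three linear lemmas.

\section{Construction of approximate fluid solutions}\label{s2}
We assume (A) or (B), and take $\kappa$ small. From now on $\nabla$ acts on $X=x/\delta$. Set
\[
Z_i=\frac{z_i}\delta,\quad M=\frac\eps\delta,\quad h=M\kappa,\quad\vt=\frac\kappa{\delta^2}\le1,\quad\pt_s=\delta^2\pt_t,\quad\bar M=M+\delta^3 .
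\]
Let $m=\delta^{1+2\beta}$ in case (A) and $m=\delta^3$ in case (B). Then $M\le m$ and $\bar M\le2m$. Constants never depend on $\eps,\kappa,\delta$.

\subsection{Chapman--Enskog expansion}
Let $\Gamma(f,g)=\mu^{-1/2}Q(\sqrt\mu f,\sqrt\mu g)$ and $L=-2\Gamma(\sqrt\mu,\cdot)=\nu-\mathcal K$, where $\nu\sim\la v\ra$. For $F=\mu+\sqrt\mu\,\phi$, equation \eqref{BE} is
\[
\mathbf B(\phi):=h(M\pt_s+v\cdot\nabla)\phi+L\phi-\Gamma(\phi,\phi)=0 .
\]
We work with functions even in $v_3$. Let $\bP$ be the projection onto $\mathcal N=\ker L$. Write $|g|_{\nu^{\pm1}}=|\nu^{\pm1/2}g|_2$, where $|\cdot|_2$ is the $L^2_v$ norm, and $\mathbb L_\rho=e^{-\rho|v|^2}L^\infty_v$. We use the following facts \cite{Gl,GPS,Guo}, valid for $0<\rho<\frac14$ and $\iota>0$:
\begin{equation}\label{facts}
\begin{gathered}
\la Lg,g\ra\gtrsim|(I-\bP)g|_\nu^2,\qquad|\Gamma(f,g)|_{\nu^{-1}}\lesssim|f|_\nu|g|_2+|f|_2|g|_\nu,\\
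|\nu^{-1}\Gamma(f,g)|_{\mathbb L_\rho}\lesssim|f|_{\mathbb L_\rho}|g|_{\mathbb L_\rho},\qquad|\mathcal Kg|_{\mathbb L_\rho}\le\iota|g|_{\mathbb L_\rho}+C_\iota|g|_2 .
\end{gathered}
\end{equation}
In particular $L^{-1}$ maps $\nu\mathbb L_\rho\cap\mathcal N^\perp$ to $\mathbb L_\rho\cap\mathcal N^\perp$.

For $V=(\sigma,u,p)\in\R\times\R^2\times\R$, let $\mu+\sqrt\mu\,\Phi_0(MV)$ be the Maxwellian with velocity $Mu$, temperature $(1+M\sigma)(1+\frac25Mp)$ and pressure $(1+\frac25Mp)^{5/2}$. An expression of \emph{weight} $k$ in a field $\mathsf V$ is a finite sum of products of spatial derivatives of $\mathsf V$, of total order $k$, with coefficients smooth in $\mathsf V$ near $0$. A prime on such an expression denotes its linearization.

\begin{lemma}\label{CE}
Let $n\ge3$. There are expressions $\Phi_k$ of weight $k\ge1$, with values in $\mathbb L_\rho\cap\mathcal N^\perp$, and $\mathcal D_k$ of weight $k+1$, such that
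\[
\Phi=\sum_{k=0}^nh^k\Phi_k,\qquad\cE[V]=\pt_sV-M^{-2}\sum_{k=0}^nh^k\mathcal D_k[MV]
\]
satisfy, for every field $V$ with $MV$ small,
\begin{equation}\label{CEid}
\mathbf B(\Phi[MV])=hM^2\Phi'[MV]\cE[V]+\sum_{k=n+1}^{2n+1}h^kR_k[MV].
\end{equation}
Here $R_k$ has weight $k$ and values in $\nu\mathbb L_\rho\cap\mathcal N^\perp$.
\end{lemma}
\begin{proof}
Define recursively $\bP\Phi_0'\mathcal D_k=-\bP(v\cdot\nabla\Phi_k)$ and
\[
(L-2\Gamma(\Phi_0,\cdot))\Phi_{k+1}=\sum_{j=1}^k\Gamma(\Phi_j,\Phi_{k+1-j})-v\cdot\nabla\Phi_k-\sum_{j=0}^k\Phi_j'\mathcal D_{k-j}.
\]
The matrix $\bP\Phi_0'$ is invertible, and the right side lies in $\mathcal N^\perp$. The operator on the left is a small perturbation of $L$ on $\mathcal N^\perp$. Since $L\Phi_0=\Gamma(\Phi_0,\Phi_0)$, collecting powers of $h$ gives \eqref{CEid}.
\end{proof}

The terms $k=0,1$ form the classical Navier--Stokes--Fourier system. In our variables, with a constant $\eta_1>0$,
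\begin{equation}\label{fluid}
\begin{aligned}
\cE_\sigma&=\pt_s\sigma+u\cdot\nabla\sigma-\kappa\eta_1\Delta(\sigma+\tfrac25p)+\cdots,\\
\cE_u&=\pt_su+u\cdot\nabla u+(M^{-1}+\sigma)\nabla p-\kappa\eta_0(\Delta u+\tfrac13\nabla\dv u)+\cdots,\\
\cE_p&=\pt_sp+u\cdot\nabla p+(\tfrac5{3M}+\tfrac23p)\dv u-\tfrac53\kappa\eta_1\Delta(\sigma+\tfrac25p)+\cdots .
\end{aligned}
\end{equation}
The dots stand for $-\kappa M^{-1}\sum_{k\ge1}h^{k-1}\mathcal D_k[MV]$, with the linear part of $\mathcal D_1$ removed. We need two structural properties.
\begin{itemize}
\item[(S1)] The velocity component of $\mathcal D_1$ is the viscous force divided by the density. It is linear in $(\nabla u,\nabla^2u)$, and its coefficients involve only $\sigma,p$ and their gradients.
\item[(S2)] The linear part of the velocity component of $\mathcal D_2$ is a gradient. Indeed, it is an $O(2)$-equivariant operator, homogeneous of order three. It is therefore a combination of $\nabla\Delta\sigma$ and $\nabla\Delta p$.
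\end{itemize}

\subsection{Function spaces}
Extend the $z_i$ to $[-T_0,T]$, where $0<T_0\le\frac12$. Fix $r_0$ so that the discs $B(z_i(t),4r_0)$ are disjoint. \emph{Zone $i$} is the set $\delta|\xi|\le3r_0$, where $\xi=X-Z_i(t)$. We write $\theta$ for the polar angle of $\xi$, and $\bar f$ for the mean of a function $f$ over $\theta$. The \emph{outer zone} is the set where $\delta|X-Z_i|\ge r_0$ for all $i$.

Let $\chi_i$ be a smooth cutoff, a function of $\delta|\xi|$, equal to $1$ on $[0,r_0]$ and to $0$ on $[2r_0,\infty)$. Let $\tilde\chi_i$ be a similar cutoff, equal to $1$ on $[0,2r_0]$ and supported in zone $i$. Put
\[
\chi_0=1-\sum_{i\ge1}\chi_i,\qquad\vr=\delta^{-1}\chi_0+\sum_{i\ge1}\chi_i\la X-Z_i\ra\sim\frac{d_\delta}\delta,\qquad D_t=\pt_t+\delta^{-1}Y(t,\delta X)\cdot\nabla .
\]
Here $Y$ is smooth, compactly supported, and equal to $z_i'$ on $B(z_i,3r_0)$. Thus in zone $i$, $D_t$ is the time derivative at fixed $\xi$. We write
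\[
f\in A\cS^l\ \text{ if }\ \sup_t\|\vr^{l-1+k}\nabla^kD_t^jf\|_{L^2}\le C_{jk}A,\qquad f\in A\cB^l\ \text{ if }\ |\nabla^kD_t^jf|\le C_{jk}A\vr^{-l-k},
\]
for all $j,k$. The symbol $A^+$ means $A$ times a power of $|\log\delta|$. We constantly use
\begin{equation}\label{rules}
\cS^l\subset\cB^l,\qquad\cB^l\cS^{l'}\subset\cS^{l+l'},\qquad\delta\cS^l\subset\cS^{l+1}\subset\cS^l,\qquad\nabla\cS^l\subset\cS^{l+1}.
\end{equation}
The first inclusion is the Sobolev inequality on discs of radius comparable to $\vr$.

Let $\sS$ be the class of $N$-tuples $(w_i(t,\xi))$ which are bounded, with all time derivatives, in the Schwartz space. Let $\sS_0$ be the subclass with $\int w_i=0$ for each $i$. A tuple also denotes the function $\sum_iw_i(t,X-Z_i)$.

To control the low frequencies of a vorticity $w$, put $\mathfrak m_i=\int\chi_iw$ and $\hat\chi_i=\chi_i/\int\chi_i$, and write
\begin{equation}\label{split}
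w=w_0+\sum_{i\ge1}(\chi_iw-\mathfrak m_i\hat\chi_i),\qquad\mathcal O(w)=\|w_0\|_{\dot H^{-1}}+\sum_{i\ge1}|\mathfrak m_i| .
\end{equation}

\begin{lemma}\label{maps}
\emph{(i)} Fourier multipliers with symbol bounds $|\pt^k\mathsf m(\zeta)|\le C_k|\zeta|^{-k}$ preserve $\cS^1$.

\emph{(ii)} If $w\in\sS_0$, or if $w\in\cB^3$ is supported in zone $i$ and $\int w=0$, then $K_B*w\in1^+\cS^2$.

\emph{(iii)} If $\pt_tw=\dv J$, then
\[
\|\pt_tw_0\|_{\dot H^{-1}}+\sum|\mathfrak m_i'|\lesssim\mathcal O(w)+\|J\|_{L^2(\rm outer)}+\delta^{-1}\|w\|_{L^2(\rm outer)} .
\]
\end{lemma}
\begin{proof}
(i) Split $f=\sum_{i\ge0}\chi_if$. For $i\ge1$, all derivatives of $\chi_if$ along the fields $\pt_j$, $\xi_k\pt_j$, $\pt_t+Z_i'\cdot\nabla$ are bounded in $L^2$. Conversely, such bounds imply membership in $\cS^1$, because $\vr\lesssim\la\xi\ra$ everywhere. For $i=0$ use the fields $\pt_t$ and $\delta^{-1}\pt_j$. Commutation with each of these fields preserves the class of multipliers.

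(ii) The vanishing integral gives $|K_B*w|\lesssim|\log\delta|\la\xi\ra^{-2}$. The same bound holds after applying the fields above.

(iii) We have $\mathfrak m_i'=\int(w\pt_t\chi_i-J\cdot\nabla\chi_i)$ and
\[
\pt_tw_0=\dv(\chi_0J)+\Big[w\pt_t\chi_0-J\cdot\nabla\chi_0+\sum\pt_t(\mathfrak m_i\hat\chi_i)\Big].
\]
The bracket has zero integral and is supported in a disc of radius $C/\delta$. Its $\dot H^{-1}$ norm is thus at most $C/\delta$ times its $L^2$ norm.
\end{proof}

\subsection{The vortex cores}
Let $G=\frac1{4\pi}e^{-|\xi|^2/4}$, and write $K_B*G=\Omega\,\xi^\perp$, so that $\Omega\sim\la\xi\ra^{-2}$. Let
\[
\Lambda w=\Omega\,\pt_\theta w+(K_B*w)\cdot\nabla G .
\]
With $\ell^2=\eta_0(1+\vt t)$, put $G_t=\ell^{-2}G(\cdot/\ell)$, and define $\Omega_t,\Lambda_t$ from $G_t$ in the same way. For $\omega\in\sS$ and $U=K_B*\omega$, the Navier--Stokes residual has the components
\[
\mathcal R_i(\omega)=\delta^2(\pt_t-\vt\eta_0\Delta)\omega_i+(U(t,Z_i+\xi)-\delta z_i')\cdot\nabla\omega_i .
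\]

\begin{proposition}\label{cores}
There is $\omega\in\sS$ with $\omega_i\in\alpha_iG_t+\delta^2\omega_i^{(2)}+\delta^3\sS_0$ and $\mathcal R(\omega)\in\delta^7\sS_0$. Here $\omega^{(2)}\in\sS$ contains only the angular modes $\pm2$. Moreover, for each $f\in\sS_0$ there is $w\in\sS_0$ with
\begin{equation}\label{lincore}
\mathcal R'(\omega)w-\delta^2f\in\delta^3\sS_0 .
\end{equation}
If $f$ vanishes near $t=-T_0$, so does $w$.
\end{proposition}
\begin{proof}
After multiplication by a Schwartz function of $\xi$, the velocity due to $\omega_j$, $j\ne i$, can be expanded in powers of $\delta$ by Taylor's formula. By \eqref{HK}, the other Gaussians produce $\delta z_i'+\sum_{k\ge2}\delta^k\nabla^\perp\psi_i^{(k)}$, where $\psi_i^{(k)}$ is a homogeneous harmonic polynomial of degree $k$. First take $\omega_i=\alpha_iG_t+\sum_{k=2}^4\delta^k\omega_i^{(k)}$, and put $\Psi_i=\psi_i^{(2)}+\Delta^{-1}\omega_i^{(2)}$. The residual is in $\delta^5\sS_0$ provided that
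\[
\alpha_i\big(\Lambda_t\omega_i^{(k)}+\nabla^\perp\psi_i^{(k)}\cdot\nabla G_t\big)=\begin{cases}0,&k=2,3,\\-(\pt_t-\vt\eta_0\Delta+\nabla^\perp\Psi_i\cdot\nabla)\omega_i^{(2)},&k=4.\end{cases}
\]
By Lemma \ref{Lam}(i), it suffices that the data have no radial part and no first moments. This is clear for $k=2,3$. The equation for $k=2$ says that $\omega_i^{(2)}$ is a radial function times $\Psi_i$. Hence $\nabla^\perp\Psi_i\cdot\nabla\omega_i^{(2)}$ is a radial function times $\pt_\theta(\Psi_i^2)$, and the data for $k=4$ contain only the modes $\pm2,\pm4$.

We next prove \eqref{lincore} for any $\omega$ with the stated expansion. Take $w=k+\delta^2\tilde w$, where $k_i=b_i(t,|\xi|)+a_i(t)\cdot\nabla G_t\in\ker\Lambda_t$ and $\int b_i=0$. Up to $\delta^3\sS_0$, we have $\mathcal R_i'(\omega)w=\delta^2(\alpha_i\Lambda_t\tilde w_i+\mathcal A_ik)$, with
\[
\mathcal A_ik=(\pt_t-\vt\eta_0\Delta+\nabla^\perp\Psi_i\cdot\nabla)k_i+(K_B*k_i)\cdot\nabla\omega_i^{(2)}+\alpha_i\sum_{j\ne i}\big(a_j\cdot\nabla K_B(z_i-z_j)\big)\cdot\nabla G_t .
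\]
The radial part of $\mathcal A_ik$ is $(\pt_t-\vt\eta_0\Delta)b_i$. Its first moment is $-a_i'$ plus a linear function of the $a_j$ with smooth bounded coefficients. We match these with the radial part and first moment of $f_i$, by solving a heat equation and a linear differential system with zero data at $-T_0$. Lemma \ref{Lam}(i) then gives $\tilde w$.

Finally, a residual in $\delta^j\sS_0$, $j\ge5$, is improved to $\delta^{j+1}\sS_0$ by a correction in $\delta^{j-2}\sS_0$, since the quadratic error is of order $\delta^{2j-4}$. We do this twice.
\end{proof}

Fix this $\omega$ and $U=K_B*\omega\in\cB^1$. Let $U_i=\alpha_i\Omega_t\xi^\perp$. The velocity of $\omega^{(2)}_i$ decays like $|\xi|^{-3}$, and that of an element of $\sS_0$ like $|\xi|^{-2}$. Therefore
\begin{equation}\label{U}
\Big|U-\sum U_i\Big|\lesssim\delta^2\vr^{-3},\qquad U-\delta z_i'=U_i+\delta^2E\quad\text{in zone $i$, with }E\in\cB^{-1}.
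\end{equation}
Define $P$, vanishing at infinity, by $\nabla P=K_B*\dv(U\omega)-U\cdot\nabla U$. Then
\begin{equation}\label{NS}
\pt_sU+U\cdot\nabla U+\nabla P-\kappa\eta_0\Delta U=K_B*\mathcal R(\omega)\in(\delta^7)^+\cS^2 .
\end{equation}
The functions $\dv(U\omega_i)$ lie in $\delta\sS_0$. Their first moments add up to $-\int U\omega=0$. So in the outer zone $\nabla P=O((\delta^{-1}+|X|)^{-3})$, with the corresponding bounds for its derivatives. Let $P_i=O(\la\xi\ra^{-2})$ be the radial solution of $\nabla P_i=-U_i\cdot\nabla U_i$. In zone $i$, \eqref{U} and \eqref{NS} give $\nabla(P-P_i)\in\delta^2\cB^1$. It follows that
\begin{equation}\label{P}
P\in\cB^2,\qquad\nabla\Big(P-\sum\chi_iP_i\Big)\in\delta^2\cB^1,\qquad(\pt_s+U\cdot\nabla)P\in(\delta^2)^+\cS^2 .
\end{equation}

\subsection{Higher order approximation}
In the next three lemmas, all sources and solutions vanish near $t=-T_0$. We denote by $\mathbb Q$ the projection onto gradients.

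\begin{lemma}\label{transp}
Let $\eta>0$ and $f\in\cS^l$. The solution of $(\pt_s+U\cdot\nabla-\kappa\eta\Delta)\sigma=\delta^2f$ lies in $\cS^l$. In zone $i$, $\sigma-\bar\sigma\in\delta^2\cS^{l-2}$.
\end{lemma}
\begin{proof}
In zone $i$ the equation is
\begin{equation}\label{rot}
\delta^{-2}\alpha_i\Omega_t\pt_\theta\sigma=f-D_t\sigma-E\cdot\nabla\sigma+\vt\eta\Delta\sigma .
\end{equation}
In the outer zone it has the same form with zero on the left. Let $\sigma_{jk}=\vr^{l-1+k}\nabla^kD_t^j\sigma$. We estimate $\sum_{j+k\le J}\|\sigma_{jk}\|_{L^2}^2$, using the partition of unity $(\chi_i)_{i\ge0}$. The field $E$ contributes a multiple of this sum, so only the left side of \eqref{rot} needs attention.

If no derivative falls on $\Omega_t$, its contribution is a radial function times $\pt_\theta|\sigma_{jk}|^2$, which integrates to zero. Otherwise at most $J-1$ derivatives fall on $\delta^{-2}\pt_\theta\sigma$, and we substitute for this quantity from \eqref{rot}. Since $\Omega_t\in\cB^2$ and $\Omega_t^{-1}\in\cB^{-2}$, the result is bounded by weighted derivatives of $f$ and by $\sum_{j+k\le J}(|\sigma_{jk}|+\vt|\nabla\sigma_{jk}|)$. The dissipation absorbs the last term, and also the commutator of $D_t$ with $\Delta$ in the outer zone. Gronwall's lemma gives $\sigma\in\cS^l$. The second claim follows from \eqref{rot}.
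\end{proof}

\begin{lemma}\label{linNS}
For a vector field $f\in\cS^2$ there is a divergence-free $u\in1^+\cS^2$ such that
\[
(I-\mathbb Q)\big(\pt_su+U\cdot\nabla u+u\cdot\nabla U-\kappa\eta_0\Delta u-\delta^2f\big)\in(\delta^3)^+\cS^2 .
\]
\end{lemma}
\begin{proof}
Solve $(\pt_s+U\cdot\nabla-\kappa\eta_0\Delta)w=\delta^2\curl f$. By Lemma \ref{transp}, $w\in\cS^3$ and $\chi_i(w-\bar w)\in\delta^2\cB^1$. Lemma \ref{maps}(iii) gives $\mathcal O(w)\lesssim\delta$. Differentiating the identities in its proof gives the same bound for all time derivatives of $\mathfrak m_i$ and $w_0$. By \eqref{split} and Lemma \ref{maps}(ii), $K_B*w\in1^+\cS^2$.

The same decomposition shows that, in zone $i$, $K_B*w$ differs from the circular field $K_B*(\chi_i\bar w)$ by $O((\delta^2)^+)$, with all derivatives. As $\omega_i$ is radial up to $O(\delta^2)$, we get $((K_B*w)\cdot\nabla\omega_i)_i\in(\delta^2)^+\sS_0$. By \eqref{lincore}, some $\tilde w\in1^+\sS_0$ cancels this term up to $(\delta^3)^+\sS_0$. Take $u=K_B*(w+\tilde w)$.
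\end{proof}

\begin{lemma}\label{sound}
Let $f_u\in\cS^2$ and $f_p\in\delta\cS^1$. There are a curl-free field $b$ and a function $p$ with
\[
\delta^{-1}b,\ p\in\bar M^+\cB^0,\qquad\delta^{-1}\nabla b,\ \nabla p\in\bar M^+\cS^1,
\]
such that $\pt_sb+M^{-1}\nabla p-\mathbb Qf_u\in M\delta\cS^2$ and $\pt_sp+\frac5{3M}\dv b-f_p\in M\delta\cS^1$.
\end{lemma}
\begin{proof}
Split the sources smoothly at frequency $\delta$. For the high parts take $p=M\Delta^{-1}\dv f_u^{\rm hi}$ and $b=\frac35M\nabla\Delta^{-1}f_p^{\rm hi}$. By Lemma \ref{maps}(i), $\nabla p,\delta p\in M\cS^1$ and $\nabla b,\delta b\in M\delta\cS^1$. The errors are $\pt_sb$ and $\pt_sp$. They are as stated because $\pt_s=\delta^2D_t-\delta Y\cdot\nabla$.

The $L^1$ norm of $f_u$ in zone $i$ is $O(1^+)$, and its $L^2$ norm in the outer zone is $O(\delta)$. By Bernstein's inequality, the low parts of both sources, and all their time derivatives, are $O(\delta^+)$ in $L^2$. For these parts we solve the acoustic system exactly. The energy identity bounds $\|\pt_t^j(b,p)\|_{L^2}$ by $(\delta^{-1})^+$. The equations then bound $\|\nabla\pt_t^j(b,p)\|_{L^2}$ by $(M\delta)^+$. Further derivatives $\vr\nabla$ cost nothing at these frequencies.

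For both parts, the $\cB^0$ bounds follow from $\|g\|_{L^\infty}\lesssim\delta^5\|g\|_{L^2}+|\log\delta|\,\|\nabla g\|_{H^1}$.
\end{proof}

\begin{proposition}\label{app}
For each $n$ there is $V_a=(\sigma_a,u_a,p_a)$ such that, on $[0,T]$ and for all $k$,
\begin{equation}\label{Va}
\|\cE[V_a]\|_{H^k}\lesssim\delta^n,\qquad\|\nabla V_a\|_{H^k}\lesssim1,\qquad\sigma_a,p_a\in\bar M\cB^2,\qquad u_a-U\in(\bar M\delta)^+\cB^2 .
\end{equation}
Moreover $(\sigma_a,p_a)=\sum_i(\sigma_i^{\rm r},p_i^{\rm r})+(\sigma^\flat,p^\flat)$. Here $\sigma_i^{\rm r},p_i^{\rm r}\in\bar M\cB^2$ are radial about $Z_i$ and vanish outside the support of $\chi_i$, and $\nabla\sigma^\flat,\nabla p^\flat\in\bar M\delta^2\cB^1$.
\end{proposition}
\begin{proof}
Start from $V_0=(0,U,MP)$. Let $\zeta(t)$ vanish near $-T_0$ and equal $1$ on $[0,T]$. We call $e=\cE[V]-(1-\zeta)\cE[V_0]$ the residual of $V$. It has \emph{size} $W$ if it vanishes near $-T_0$ and
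\[
e_\sigma\in\delta W\cS^2,\qquad e_u\in(\delta^2W)^+\cS^2,\qquad e_p\in(\delta W)^+\cS^1 .
\]
For $V_0$, the term $\kappa M\Delta P$ and the dots in \eqref{fluid} lie in $\kappa M\cS^2$. By (S1), the velocity component of the dots lies in $\kappa M(M+\kappa)\cS^2$. With \eqref{NS} and \eqref{P}, the residual of $V_0$ has size $W_0=\bar M\delta$.

A correction $V'=(\sigma',u',p')$ has size $W$ if
\[
\begin{gathered}
\sigma'\in\delta^{-1}W\cS^2,\qquad\sigma'-\bar\sigma'\in\delta W\cS^0\ \text{ in each zone},\\
u'\in W^+\cB^2,\qquad\nabla u'\in W^+\cS^3,\qquad p'\in(\bar MW)^+\cB^0,\qquad\nabla p'\in(\bar MW)^+\cS^1 .
\end{gathered}
\]
Suppose that $V-V_0$ has size $W_0$, and that the residual of $V$ has size $W\le W_0$. We construct a correction of size $W$ in three steps.

First, Lemma \ref{transp} gives $\sigma'$ with $(\pt_s+U\cdot\nabla-\kappa\eta_1\Delta)\sigma'=-e_\sigma$. The field $\mathsf g=M\sum_i\bar\sigma'\nabla(\chi_iP_i)$ is a gradient. Second, Lemma \ref{linNS} with $\delta^2f=-e_u$ gives $u''\in W^+\cS^2$. Third, Lemma \ref{sound} gives $(b',p')$ for the sources
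\[
f_u=-(e_u+U\cdot\nabla u''+u''\cdot\nabla U+\mathsf g)\in W^+\cS^2,\qquad f_p=-e_p+\tfrac53\kappa\eta_1\Delta\sigma'\in(\delta W)^+\cS^1 .
\]
Put $u'=u''+b'$. Besides the errors of the last two lemmas and the change in the dots, the new residual consists of the following terms, listed by equation:
\begin{align*}
&u'\cdot\nabla\sigma,\quad(u+u'-U)\cdot\nabla\sigma',\quad\kappa\Delta p'&&\in(\bar MW)^+\cS^2;\\[3pt]
&(u+u'-U)\cdot\nabla u',\quad u'\cdot\nabla(u-U),\quad U\cdot\nabla b',\quad b'\cdot\nabla U,\\
&\qquad\kappa\Delta b',\quad(\sigma+\sigma')\nabla p',\quad\sigma'\nabla p-\mathsf g&&\in(\bar M\delta W)^+\cS^2;\\[3pt]
&u'\cdot\nabla p,\quad(u+u')\cdot\nabla p',\quad p'\dv u,\quad(p+p')\dv u',\quad\kappa\Delta p'&&\in(\bar MW)^+\cS^1 .
\end{align*}
These inclusions follow from \eqref{rules}. For $\sigma'\nabla p-\mathsf g$ we also use \eqref{P} and the bound on $\sigma'-\bar\sigma'$. Next, $V'\in\delta^{-1}W\cB^2$ and $\nabla V'\in\delta^{-1}W\cS^3$. Each term in the dots carries a factor $\kappa M$, so the dots change by an element of $\bar M\delta W\cS^2$.

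Since $\bar M/\delta\le2\delta^{2\beta}$, the new residual has size $\delta^\beta W$. Finitely many steps give $V_a$. The total correction has size $W_0$, which yields the remaining claims with $\sigma_i^{\rm r}=\chi_i\bar\sigma_a$ and $p_i^{\rm r}=M\chi_iP_i$.
\end{proof}

\section{Remainder estimates for the fluid system}\label{s3}
In this section $0<t_*\le T$. We write $\|\cdot\|$ for the norm of $L^2(0,t_*;L^2)$, and $\|\cdot\|_{H^k}$ for that of $L^2(0,t_*;H^k)$. Norms at a fixed time carry the subscript $X$.

\begin{proposition}\label{stab}
There are $k_0,C_1$, depending only on $\beta$, such that
\begin{equation}\label{stabest}
\|V\|\le C_n\kappa^{-C_1}\big(\|V(0)\|_{H^{k_0}_X}+\|\cE'[V_a]V\|_{H^{k_0}}\big)
\end{equation}
for every $V\in C^1([0,t_*];L^2)$ whose spatial frequencies are at most $\kappa^{-1}\delta^{-1/4}$.
\end{proposition}

We take an integer $k_0\ge1+2/\beta$. All weights below are bounded by fixed powers of $\kappa^{-1}$. Hence the datum and the source add to each estimate a term bounded by the right side of \eqref{stabest}. We omit these terms. We write $A\lap B$ if $A\le C_\iota\delta^{-\iota}B$ for every $\iota>0$.

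\subsection{The linearized system}
Let $D_a=\pt_s+u_a\cdot\nabla$, and put
\[
R=\frac1{m\delta^2},\qquad\vr_*=\min\big\{R,\ \min_i\la X-Z_i\ra\big\}.
\]
By \eqref{Va}, $V_a$ and its spatial derivatives are $O(\vr_*^{-1})$. The second part of \eqref{U} also holds for $u_a$, with another $E$. In particular $|\dv u_a|+|D_a\vr|/\vr\lesssim\delta^2$.

Replace the velocity perturbation $u$ by $u-h\eta_1\nabla\sigma$, and keep the letter $u$. The operator $h\nabla$ has norm at most $m\delta^{-1/4}\ll1$ on our functions, so the Sobolev norms of $V$ change by bounded factors. The system becomes
\begin{equation}\label{lin}
\begin{aligned}
D_a\sigma+u\cdot\nabla\sigma_a&=\kappa\eta_1\Delta(\sigma+\tfrac25p)+r_\sigma,\\
D_au+u\cdot\nabla u_a+(M^{-1}+\sigma_a)\nabla p+\sigma\nabla p_a&=\kappa\eta_0(\Delta u+\tfrac13\nabla\dv u)+r_u,\\
D_ap+u\cdot\nabla p_a+(\tfrac5{3M}+\tfrac23p_a)\dv u+\tfrac23p\dv u_a&=\tfrac23\kappa\eta_1\Delta p+r_p .
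\end{aligned}
\end{equation}
The remainder $r$ consists of terms of three kinds:
\begin{itemize}
\item $\kappa M$ times an operator of order two with coefficients $O(\vr_*^{-1})$;
\item $\kappa h$ times an operator of order three with constant coefficients;
\item terms of norm $O(\kappa hM\|V\|_{H^3}+\kappa h^2\|V\|_{H^4})$, which include all contributions of $\mathcal D_k$, $k\ge3$.
\end{itemize}
This is also true of the terms created by the change of unknown, because $D_a\nabla\sigma=\nabla D_a\sigma-(\nabla u_a)^T\nabla\sigma$. In the velocity equation, these new terms are gradients up to $O(\kappa M\vr^{-2}|\nabla\sigma|)$. Let $r^{(1)}$ be the sum of the terms of the first kind. Then
\begin{equation}\label{r}
\|\vr_*r^{(1)}\|\lesssim\kappa m\|V\|_{H^2},\quad\|r-r^{(1)}\|\lesssim\kappa^2m\|V\|_{H^3},\quad\|r\|_{H^k}\lesssim\kappa m\delta^{-1/4}\|V\|_{H^{k+2}} .
\end{equation}
By (S1), (S2) and $\vr\lesssim\delta^{-1}$, $r_u$ is the sum of a gradient and a field $r'$ with
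\begin{equation}\label{rprime}
\|\vr^2r'\|\lesssim\kappa m\big(\|V\|_{H^1}+m\|V\|_{H^2}\big)+\delta^{-2}\kappa^2m^2\big(\|V\|_{H^3}+\kappa\|V\|_{H^4}\big).
\end{equation}

\subsection{Vorticity estimates}
Let $b=\mathbb Qu$, $u^s=u-b$ and $w=\curl u$. Taking the curl in \eqref{lin} gives
\begin{equation}\label{vort}
\begin{gathered}
\pt_sw+\dv(u_aw+u^s\omega)-\kappa\eta_0\Delta w=\curl\cF,\\
\cF=-(\curl u_a-\omega)u^\perp-\omega b^\perp+p\nabla\sigma_a-\sigma\nabla p_a+r' .
\end{gathered}
\end{equation}

\begin{lemma}\label{vlem}
If $\curl\cF=\curl(\cF_1+\cF_2)$, then
\[
\|u^s\|_{H^1}+\sqrt\vt\,\|u^s\|_{H^2}\lap\delta^{-2}\big(\|\vr\cF_1\|+\|\vr^2\curl\cF_1\|+\vt^{-1/2}\|\vr^2\cF_2\|\big).
\]
\end{lemma}
\begin{proof}
In this proof norms are taken at a fixed time. Let $\gamma>2$, and let $\mathsf Q$ be the form in Lemma \ref{Lam}(ii). For $i\ge1$ put $w_i(t,y)=(\chi_iw)(t,Z_i+\ell y)$, and define
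\[
E_w=\sum_{i\ge1}\mathsf Q(w_i)+\delta^{-2\gamma}\|\chi_0w\|^2+\delta^{-2}\mathcal O(w)^2\sim\|\vr^\gamma w\|^2+\delta^{-2}\mathcal O(w)^2 .
\]
A function $g$ of zero integral satisfies $\|g\|_{\dot H^{-1}}\lesssim\|\la\xi\ra^{3/2}g\|$. So \eqref{split} gives $\|u^s\|_{H^1}^2\lesssim E_w$.

The field $u^s-K_B*(\chi_iw)$ is harmonic in the disc $\delta|\xi|<r_0$. By \eqref{split}, its $L^2$ norm there is $O(\delta\sqrt{E_w})$, since the terms $j\ne i$ have zero integral. By the mean value property it is $O(\delta^2\sqrt{E_w})$ on the disc of half the radius. In zone $i$, both $\omega$ and $\delta^{-2}(\omega-\alpha_iG_t)$ decay rapidly. Hence
\[
\pt_tw_i+\frac{\alpha_i}{\delta^2\ell^2}\Lambda w_i+\dv(\tilde Ew_i)-\frac{\vt\eta_0}{\ell^2}\Delta w_i=\delta^{-2}\chi_i\curl\cF+e_i .
\]
Here $|\tilde E|\lesssim\la y\ra$, $|\nabla\tilde E|\lesssim1$ and $\|\la y\ra^\gamma e_i\|\lesssim\sqrt{E_w}+\vt\|\vr^\gamma\nabla w\|$.

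Test this equation with $\la y\ra^{2\gamma}w_i+\tilde Bw_i$. The singular term disappears. In the transport term, the diffusion term and $\curl\cF_2$ we integrate by parts once, and we use \eqref{Bbound}. For $\chi_0w$ we use the plain energy estimate. For $\mathcal O(w)$ we use Lemma \ref{maps}(iii), noting that $|u_a|\lesssim\delta$ in the outer zone. The sum of these estimates is
\[
E_w'+c\vt\|\vr^\gamma\nabla w\|^2\lesssim E_w+\delta^{-4}\big(\|\vr\cF_1\|^2+\|\vr^\gamma\curl\cF_1\|^2+\vt^{-1}\|\vr^\gamma\cF_2\|^2\big).
\]
Apply Gronwall's lemma, and take $\gamma$ close to $2$.
\end{proof}

\subsection{Proof of Proposition \ref{stab} in case (A)}
Here $\kappa=\delta^2$. Put $\lambda=m/\delta=\delta^{2\beta}$ and $\bN=\|V\|_{H^1}$. We show that $\bN\lap\lambda\bN$. Note that $\vr_*^{1/2}\lesssim\vr^2$, since $m\ge\delta^2$.

\medskip\noindent\textbf{Step 1: higher derivatives.}
Use the $H^k$ energy with density $\sigma^2+|u|^2+\frac35p^2$. The terms with $M^{-1}$ cancel, and the diffusion is positive definite. The terms $\sigma_a\nabla p$ and $p_a\dv u$ contribute $m\|V\|_{H^{k+1}}\|V\|_{H^k}$, where $m\le\sqrt\kappa$. The remainder is absorbed by \eqref{r}, after one integration by parts. Thus $\kappa\|V\|_{H^{k+1}}^2\lesssim\|V\|_{H^k}^2$, and
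\begin{equation}\label{high}
\|V\|_{H^k}\lesssim\delta^{1-k}\bN,\qquad1\le k\le k_0 .
\end{equation}
Consequently
\begin{equation}\label{rA}
\|\vr_*r^{(1)}\|+\|\vr^2r'\|\lesssim\kappa\lambda\bN,\qquad\|r-r^{(1)}\|\lesssim\kappa m\bN,\qquad\|\pt_su^s\|\lesssim\bN .
\end{equation}

\noindent\textbf{Step 2: sound.}
We subtract the incompressible pressure. Let
\[
q=-2\Delta^{-1}\dv\dv(U\otimes u^s),\qquad a=(b,p-Mq).
\]
The weight $\vr_*$ is uniformly in the class $A_2$. By \eqref{high} and \eqref{rA}, the functions $q$, $\nabla q$, $\kappa\Delta q$ and $\pt_sq$, multiplied by $\vr_*^{1/2}$, have norm $O(\bN)$. The pair $a$ solves the system in Lemma \ref{led}, with
\[
|f|\lesssim\vr_*^{-1}(|a|+|\nabla a|)+m\vr^{-2}(|V|+|\nabla V|)+m(|\nabla q|+\kappa|\Delta q|+|\pt_sq|)+|r| .
\]
Split $a$ smoothly at frequency $\delta^{-1-\beta}$. By \eqref{high} and the choice of $k_0$,
\[
\|\vr_*^{-1/2}\nabla a\|\lesssim\delta^{-1-\beta}\|\vr_*^{-1/2}a\|+\delta^2\bN .
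\]
Hence $\|\vr_*^{1/2}f\|\lesssim\delta^{-1-\beta}\|\vr_*^{-1/2}a\|+m\bN$. Since $m\delta^{-1-\beta}=\delta^\beta$, Lemma \ref{led} gives
\[
\|\vr_*^{-1/2}a\|+R^{-1/2}\|a\|_{H^1}\lap m^2\bN .
\]
In particular,
\begin{equation}\label{soundA}
\|\vr^{-2}b\|\lap\kappa\lambda^2\bN,\qquad\|(b,p)\|_{H^1}\lap\delta^{1/2}\lambda\bN,\qquad\|\vr^{-1}p\|\lap\delta\bN .
\end{equation}

\noindent\textbf{Step 3: entropy.}
Let $\sigma_i=\tilde\chi_i\sigma$, and
\[
\Sigma=\sup_t\|\vr^{1/2}\sigma\|_{L^2_X}+\|\vr^{1/2}\nabla\sigma\|,\qquad\mathcal G=\sum_i\|\Omega_t\pt_\theta\sigma_i\|_{L^2_t\dot H^{-1}} .
\]
Write $u^s=\nabla^\perp\psi$ and $\nabla\sigma_i^{\rm r}=mc_i\xi$, where $c_i\in\cB^4$ is radial. Then
\[
D_a\sigma-\kappa\eta_1\Delta\sigma=m\sum_ic_i\pt_\theta\psi+\tfrac25\kappa\eta_1\Delta p+f,\qquad f=r_\sigma-b\cdot\nabla\sigma_a-u^s\cdot\nabla\sigma^\flat .
\]
By \eqref{rA} and \eqref{soundA}, $\|\vr^{1/2}f\|+\kappa\|\vr^{1/2}\nabla p\|\lap\kappa\lambda\bN$. Test with $\vr\sigma$. The Poincar\'e inequality on circles gives
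\[
\Big|\iint\vr c_i\sigma\,\pt_\theta\psi\Big|\le\mathcal G\,\|\nabla(\vr c_i\Omega_t^{-1}(\psi-\bar\psi))\|\lesssim\mathcal G\bN .
\]
Thus $\kappa\Sigma^2\lap m\mathcal G\bN+\kappa\lambda\bN\Sigma$.

To bound $\mathcal G$, change the radial coordinate, from $\xi$ to $y$, so that $\Omega_t(\xi)=\Omega_t(0)\la y\ra^{-2}$. Explicitly, $|y|^2=\frac{\tau}{1-e^{-\tau}}-1$ with $\tau=|\xi|^2/4\ell^2$. This is a smooth bi-Lipschitz map with a radial Jacobian whose gradient is $O(\la y\ra^{-1})$. It preserves our norms up to constants. In the new variables, the equation for $\sigma_i$ has the transport part
\[
\pt_s+\alpha_i\Omega_t(0)\la y\ra^{-2}\pt_\theta+O(\kappa\la y\ra)\cdot\nabla .
\]
Test it with $\mathcal H\sigma_i$, where $\mathcal H$ is given by Lemma \ref{ghost}. The rotation term has a sign and controls $\|\Omega_t\pt_\theta\sigma_i\|_{L^2_t\dot H^{-1}}^2$. The time derivative, the remaining drift, the diffusion and the cutoff errors contribute $O(\kappa\Sigma^2)$. The sources are bounded as before, by the mapping properties of $\mathcal H$. Hence $\mathcal G^2\lap\kappa\Sigma^2+m\mathcal G\bN+\kappa\lambda\bN\Sigma$. The two inequalities give
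\begin{equation}\label{entA}
\delta\Sigma+\mathcal G\lap m\bN .
\end{equation}

\noindent\textbf{Step 4: vorticity.}
We apply Lemma \ref{vlem} with $\cF_1=0$. By Proposition \ref{app}, \eqref{rA} and \eqref{soundA},
\[
\Big\|\vr^2\Big(\cF+\sigma\sum_i\nabla p_i^{\rm r}\Big)\Big\|\lap\kappa\lambda\bN .
\]
The curl of $\sigma\nabla p_i^{\rm r}$ is $mc\,\Omega_t\pt_\theta\sigma_i$, with a radial $c\in\cB^2$ supported in zone $i$. Let $J=\nabla\Delta^{-1}(\Omega_t\pt_\theta\sigma_i)$. Then $\|J\|\le\mathcal G$, and the radial component $J_r$ has zero angular mean. Therefore
\[
c\,\Omega_t\pt_\theta\sigma_i=\dv\big(cJ-\xi^\perp(\pt_{|\xi|}c)\,\pt_\theta^{-1}J_r\big).
\]
So $\sigma\nabla p_i^{\rm r}$ has the same curl as a field whose norm, with weight $\vr^2$, is $O(m\mathcal G)\lap\kappa\lambda^2\bN$. Lemma \ref{vlem} gives $\|u^s\|_{H^1}\lap\lambda\bN$. Together with \eqref{soundA} and \eqref{entA}, this is $\bN\lap\lambda\bN$. Restoring the datum and the source, we obtain \eqref{stabest}.\qed

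\subsection{Proof of Proposition \ref{stab} in case (B)}
Now $m=\delta^3$ and $R=\delta^{-5}$. The viscosity may be too weak to recover a derivative, so we differentiate the equations once. In zone $i$, define the vector field $\mathcal Z$ by $D_a=\delta^2D_t+\alpha_i\Omega_t\mathcal Z$. Then $\mathcal Z=\pt_\theta+\delta^2\cB^{-3}\cdot\nabla$.

Let $\Sigma$ be the sum of $\|g\|+\sqrt\vt\|\nabla g\|$ over $g=\sigma$, $g=\delta^2\vr\nabla\sigma$ and $g=\tilde\chi_i\vr^{-2}\mathcal Z\sigma$. Put
\[
\bN=\Sigma+\|(u,p)\|_{H^1}+\sqrt\vt\,\|(u,p)\|_{H^2} .
\]
Since $\sqrt\vt\|V\|_{H^2}\lesssim\delta^{-2}\bN$, the frequency restriction, \eqref{r} and \eqref{rprime} give
\begin{equation}\label{rB}
\|r\|\lesssim\sqrt\vt\,\delta^{11/4}\bN,\qquad\|\vr^2r'\|\lesssim\sqrt\vt\,\delta^3\bN .
\end{equation}

\noindent\textbf{Step 1: sound.}
The pair $a=(b,p)$ solves the system in Lemma \ref{led}, with
\[
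|f|\lesssim\vr_*^{-1}(|V|+|\nabla u|+|\nabla p|)+|r| .
\]
Thus $\|\vr_*^{1/2}f\|\lesssim\bN$, and
\begin{equation}\label{B0}
\|\vr_*^{-1/2}a\|\lap m\bN,\qquad\delta^2\big(\sup_t\|a\|_{L^2_X}^2+\vt\|\nabla a\|^2\big)\lap m\bN^2 .
\end{equation}
Let $\mathsf d=\dv u$, $\mathsf y=\nabla p$, $c_1=M^{-1}+\sigma_a$ and $c_2=\frac5{3M}+\frac23p_a$. Then
\[
D_a\mathsf d+\dv(c_1\mathsf y)-\tfrac43\kappa\eta_0\Delta\mathsf d=f_1+\dv r_u,\qquad D_a\mathsf y+\nabla(c_2\mathsf d)-\tfrac23\kappa\eta_1\Delta\mathsf y=f_2+\nabla r_p .
\]
Here $|f_j|\lesssim\vr_*^{-1}(|V|+|\nabla u|+|\nabla p|)+m\vr^{-3}|\nabla\sigma|$, so $\|\vr_*^{1/2}f_j\|\lesssim\bN$. Put
\[
A=\|\vr_*^{-1/2}(\mathsf d,\mathsf y)\|,\qquad I=\bN A+m\bN^2 .
\]
For the energy $M\int(c_2\mathsf d^2+c_1|\mathsf y|^2)$ the wave terms cancel exactly. Also $|D_a(Mc_j)|\lesssim\delta^2$ and $\kappa^{-1}\|r\|^2\lesssim m\bN^2$. Hence
\begin{equation}\label{B1}
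\delta^2\big(\sup_t\|(\mathsf d,\mathsf y)\|_{L^2_X}^2+\vt\|\nabla(\mathsf d,\mathsf y)\|^2\big)\lesssim I .
\end{equation}

Fix $i$, and write $\rho=|\xi|$. Let $\varphi(0)=0$, $\varphi'=\la\rho\ra^{-1-\iota}$ and $\psi=\varphi/2\rho$. Apply $\pt_s$ to $\int\mathsf d\,(\varphi\pt_\rho p+\psi p)$. The terms containing $M^{-1}$ give
\[
\frac1M\int\Big\{\frac{\varphi'}2\Big((\pt_\rho p)^2+\frac53\mathsf d^2\Big)+\Big(\frac\varphi\rho-\frac{\varphi'}2\Big)\frac{(\pt_\theta p)^2}{\rho^2}-\frac{\Delta\psi}2p^2\Big\}.
\]
Here $\varphi/\rho\ge\varphi'$ and $|\Delta\psi|\lesssim\la\rho\ra^{-3}$. After integration by parts, using $\curl\mathsf y=0$, the terms containing $V_a$ or $Z_i'$ are bounded by
\[
\int\big\{\vr_*^{-1}(|V|+|\nabla u|+|\nabla p|)+|f_1|+|f_2|\big\}\big(|\mathsf d|+|\mathsf y|+|p|\big).
\]
Their time integral is $\lap I$. By \eqref{B0} and \eqref{B1}, so are the diffusion terms, the terms with $r$, and the boundary terms in time. Summing over $i$, and using \eqref{B1} where $\vr_*=R$, we find
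\[
A^2\lap\|\vr_*^{-1/2}p\|^2+mI .
\]
It follows that
\begin{equation}\label{soundB}
\|\vr_*^{-1/2}(b,\dv b)\|\lap m\bN,\qquad\|a\|_{H^1}+\sqrt\vt\,\|a\|_{H^2}\lap\delta^{1/2}\bN .
\end{equation}

\noindent\textbf{Step 2: entropy.}
Put $S=\delta^2\vr|\nabla\sigma|+\sum_i\tilde\chi_i\vr^{-2}|\mathcal Z\sigma|$. In zone $i$ we have $\vr^{-2}|\pt_\theta\sigma|\lesssim S$, and
\[
[\mathcal Z,D_a]=\alpha_i(\mathcal Z\Omega_t)\mathcal Z+\delta^4\cB^{-3}\cdot\nabla,\qquad\mathcal Z\Omega_t\in\delta^2\cB^0 .
\]
Also $\nabla\sigma\cdot(\nabla u_a)\nabla\sigma=\alpha_i(\nabla\Omega_t\cdot\nabla\sigma)\pt_\theta\sigma+O(\delta^2|\nabla\sigma|^2)$. Consequently
\[
\begin{gathered}
\vr^{-2}|[\mathcal Z,D_a]\sigma|\lesssim\delta^2S,\qquad\delta^4\vr^2|\nabla\sigma\cdot(\nabla u_a)\nabla\sigma|\lesssim\delta^2S^2,\\
\vr^{-2}|[\mathcal Z,\Delta]\sigma|\lesssim\delta^2(|\nabla\sigma|+|\nabla^2\sigma|).
\end{gathered}
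\]
The second bound holds in the outer zone too. Add the energy estimates for the three kinds of function $g$. The first two terms above are handled by Gronwall's lemma. The third is absorbed by the dissipation of $\delta^2\vr\nabla\sigma$. We integrate by parts in the terms containing $\kappa\Delta p$ or a derivative of $r_\sigma$. This gives
\begin{equation}\label{entB}
\Sigma\lesssim\delta^{-2}m\|u\|_{H^1}+\sqrt\vt\,\|p\|_{H^2}+\delta^{-2}\vt^{-1/2}\|r\|\lap\delta^{1/2}\bN .
\end{equation}

\noindent\textbf{Step 3: vorticity.}
Take $\cF_2=r'$ and $\cF_1=\cF-r'$. By Proposition \ref{app}, $\vr^2|\curl(\sigma\nabla p_a)|\lesssim mS$. The term $\omega b^\perp$ is controlled by \eqref{soundB}, as $\omega$ decays rapidly. The other two terms have coefficients in $m\cB^3$. So $\|\vr\cF_1\|+\|\vr^2\curl\cF_1\|\lap m\bN$. By Lemma \ref{vlem} and \eqref{rB},
\[
\|u^s\|_{H^1}+\sqrt\vt\,\|u^s\|_{H^2}\lap\delta\bN .
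\]
With \eqref{soundB} and \eqref{entB}, we obtain $\bN\lap\delta^{1/2}\bN$. This proves \eqref{stabest}.\qed

\section{Construction of the Boltzmann solutions}\label{s4}
\subsection{The remainder and its initial value}
We may assume that $\rho_0:=\rho_1-\frac14>0$. We first choose $n$ large, and then an integer $K$ large in terms of $n$. Let
\[
\|f\|_{(k)}^2=\sum_{j\le k}\kappa^{2j}\|\nabla^jf\|_{L^2_{X,v}}^2 .
\]
We use the same notation for functions of $X$ alone. For $k\ge2$, the norm $\kappa^{-1}\|\cdot\|_{(k)}$ is the $H^k$ norm in the variable $X/\kappa$. It therefore obeys the usual embedding, product and composition estimates.

Put $\phi_a=\Phi[MV_a]$. We look for $\phi=\phi_a+Mf$, which means
\begin{equation}\label{feq}
h(M\pt_s+v\cdot\nabla)f+Lf=\Gamma(2\phi_a+Mf,f)-hMe,\qquad e=\frac{\mathbf B(\phi_a)}{hM^2}.
\end{equation}
By \eqref{CEid} and \eqref{Va}, $e=O(\delta^n)$ in $H^K_X(\nu\mathbb L_{\rho_0})$.

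We choose $f(0)$ so that $F(0)\ge0$. Take $A$ so large that $\rho:=\frac14-\frac1{4A}\ge\rho_0+\frac nA$, and set
\[
Mf(0)=-\mathbf 1_{\{|v|^2>A|\log h|\}}\sum_{k=1}^nh^k\Phi_k[MV_a(0)] .
\]
Since $\Phi_k$ has values in $\mathbb L_\rho$, we have $f(0)=O(h^n)$ in $H^K_X\mathbb L_{\rho_0}$. For $|v|^2>A|\log h|$, $F(0)$ is a Maxwellian. For other $v$, the ratio of the terms $k\ge1$ to this Maxwellian is at most $Che^{|v|^2/2A}\le C\sqrt h$. Hence $F(0)\ge0$.

The standard local theory based on \eqref{facts} (see \cite{Gl,Guo}) gives a nonnegative solution $F$, continuous in time with values in $L^\infty$. It can be continued while $\|f\|_{(K)}\le\kappa$ and $\|f\|_{L^\infty_X\mathbb L_{\rho_0}}\le1$. Let $[0,t_*]\subset[0,T]$ be an interval on which these bounds hold, and put $\mathcal Y=\sup_{[0,t_*]}\|f\|_{(K)}$.

\subsection{$L^2$ and $L^\infty$ estimates}
\begin{lemma}\label{kin}
There hold
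\[
\mathcal Y\lesssim\kappa^{-1}\big(\|\bP f\|_{L^2_{t,X,v}}+\delta^n\big),\qquad\sup_{[0,t_*]}\|f\|_{L^\infty_X\mathbb L_{\rho_0}}\lesssim\kappa^{-1}\mathcal Y+\delta^n .
\]
\end{lemma}
\begin{proof}
Kawashima's compensating function \cite{Ka,Gl} provides Hermitian forms $\mathsf E_\zeta(g)\sim|g|_2^2$, uniformly in $\zeta\in\R^2$, with the following property. If $\pt_\tau g+i\zeta\cdot vg+Lg=g_1+g_2$ and $\bP g_1=0$, then
\[
\pt_\tau\mathsf E_\zeta(g)+c\Big(|(I-\bP)g|_\nu^2+\frac{|\zeta|^2}{1+|\zeta|^2}|\bP g|_2^2\Big)\lesssim|g_1|_{\nu^{-1}}^2+|g_2|_2|g|_2 .
\]
Apply this to the Fourier transform of \eqref{feq}, with $\zeta$ equal to $h$ times the frequency. Integrate with the weight that defines $\|\cdot\|_{(K)}$. By \eqref{facts}, the collision term contributes $CM^2\|\sqrt\nu f\|_{(K)}^2$. The dissipation absorbs it, except for the part of $\bP f$ at frequencies $O(\kappa^{-1})$. Dividing by $hM\delta^2=M^2\kappa\delta^2$ and integrating in time, we get
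\[
\mathcal Y^2\lesssim h^{2n}+\kappa^{-2}\|\bP f\|_{L^2_{t,X,v}}^2+\kappa^{-1}\delta^n\mathcal Y .
\]
This is the first bound. For the second, integrate \eqref{feq} along characteristics, with damping $\nu$. The norm of $f$ in $L^\infty_{t,X}\mathbb L_{\rho_0}$ is at most that of $f(0)$, plus that of $\nu^{-1}\{\mathcal Kf+\Gamma(2\phi_a+Mf,f)-hMe\}$. Now use the second line of \eqref{facts} and $\sup_X|f|_2\lesssim\kappa^{-1}\mathcal Y$.
\end{proof}

\subsection{The equation for the moments}
Define $\tilde V$ by $\bP\Phi_0(M\tilde V)=\bP\phi$, and let $V=\tilde V-V_a$. Then $|V|\sim|\bP f|_2$ and $\|V\|_{(K)}\lesssim\|f\|_{(K)}$.

\begin{lemma}\label{mom}
If $K$ is large, then $\|\bP f\|_{L^2_{t,X,v}}\lesssim\kappa^{-C_2}(\delta^{n-1}+\mathcal Y^2)$, where $C_2$ depends only on $\beta$.
\end{lemma}
\begin{proof}
Write $\phi=\Phi[M\tilde V]+Mg$. Then $\bP g=0$ and $\|g\|_{(K-n)}\lesssim\|f\|_{(K)}$. By \eqref{CEid}, with all expressions evaluated at $M\tilde V$,
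\begin{equation}\label{geq}
h(M\pt_s+v\cdot\nabla)g+Lg-\Gamma(2\Phi+Mg,g)=-hM\Phi'\cE[\tilde V]-M^{-1}\sum_{k>n}h^kR_k .
\end{equation}
Applying $\bP$ gives
\begin{equation}\label{Etilde}
\cE[\tilde V]=-M^{-1}(\bP\Phi_0')^{-1}\bP(v\cdot\nabla g).
\end{equation}
Since $h\nabla=M\kappa\nabla$, the right side of \eqref{geq} is $O(M\|g\|_{(j+n+1)}+M^n)$ in the norm $\|\cdot\|_{(j)}$, for $2\le j\le K-3n$. On the left, $L$ is coercive and the collision term is a small perturbation. The energy estimate gives
\[
\sup_t\|g\|_{(j)}\lesssim M\sup_t\|g\|_{(j+n+1)}+M^n .
\]
After $n$ iterations, $\|g\|_{(k_0+1)}\lesssim M^n$. So \eqref{Etilde} yields $\|\cE[\tilde V]\|_{H^{k_0}_X}\lesssim\kappa^{-k_0-1}M^{n-1}$.

The terms of $\cE$ containing $M^{-1}$ are linear. In each other term, all derivatives but one come with a factor at most $\kappa$. Taylor's formula therefore gives
\[
\|\cE'[V_a]V\|_{H^{k_0}_X}\lesssim\kappa^{-k_0-2}(\delta^{n-1}+\mathcal Y^2).
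\]
Let $\Pi$ be the projection onto frequencies at most $\kappa^{-1}\delta^{-1/4}$. The part of $\cE'[V_a]$ with variable coefficients has order $n+1$ and smooth bounded coefficients. Hence
\[
\|(I-\Pi)V\|_{L^2_X}+\|[\Pi,\cE'[V_a]]V\|_{H^{k_0}_X}\lesssim\kappa^{-k_0-n-1}\delta^{(K-k_0-n-1)/4}\le\delta^n
\]
for large $K$, because $\delta\le\kappa^\beta$. It remains to apply Proposition \ref{stab} to $\Pi V$.
\end{proof}

\subsection{Proof of the main theorems}
\begin{proof}[Proof of Theorem \ref{main}]
Lemmas \ref{kin} and \ref{mom} give $\mathcal Y\lesssim\kappa^{-C_2-1}(\delta^{n-1}+\mathcal Y^2)$. Choose $n$ with $\beta(n-1)\ge2C_2+8$. By continuity, $\mathcal Y\le\kappa^{C_2+6}$, and then $\|f\|_{L^\infty_X\mathbb L_{\rho_0}}\lesssim\kappa^5$. So the solution extends to $[0,T]$.

Now $\eps u^\delta=M\sum_iU_i$. Expand the Maxwellian to second order, and use \eqref{U} and \eqref{Va}. The terms $h^k\Phi_k$, $k\ge1$, are $O(hM\vr^{-2})$ in $\mathbb L_{\rho_0}$. We obtain
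\[
e^{\rho_1|v|^2}|F-\mu-\eps\mu\,v\cdot u^\delta|\lesssim M\delta^2\vr^{-3}+M\bar M\vr^{-2}+M\kappa^5\lesssim M\delta^2\vr^{-3}+M^2\vr^{-2}.
\]
Since $M=\eps/\delta$ and $\delta\vr\sim d_\delta$, this is \eqref{est}.
\end{proof}

The lower bounds rest on the next lemma. It is stated in the original variables, and applies to any solution in the sense of distributions.

\begin{lemma}\label{lower}
Given $\rho_1\in(0,\frac12)$, there is $c>0$ with the following property. Let $\kappa\le c$ and $\eps\le r\le c$. Suppose that a solution of \eqref{BE} satisfies $|F-\mu-\eps\mu\,v\cdot u^0|\le He^{-\rho_1|v|^2}$ for $t\in[0,T]$ and $r\le|x-z_1(t)|\le2r$. Then $H\ge c\,\eps^2/r^2$.
\end{lemma}
\begin{proof}
We may assume that $H\le1$. The operator $Q$ vanishes on Maxwellians. Expanding this identity in the mean velocity gives $Q(\mu,\mu\,v\cdot u)=0$ and
\[
Q(\mu\,v\cdot u,\mu\,v\cdot u)=\tfrac12\sqrt\mu\,L\big(\sqrt\mu\,(v\cdot u)^2\big).
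\]
Let $\chi=\chi^{(1)}(t)\chi^{(2)}((x-z_1(t))/r)$ be a nonnegative test function, with $\chi^{(2)}$ supported close to $(\frac32,0)$. On its support, $ru^0$ is close to $(0,\alpha_1/3\pi)$. Since $v_2^2\sqrt\mu\notin\mathcal N$, we have there
\[
\int v_2^2\,Q(F,F)\,dv\ge c'\eps^2/r^2-CH .
\]
Test \eqref{BE}, multiplied by $\eps\kappa$, with $\chi v_2^2$. The left side is at most $C\eps\kappa r^{-1}(\eps/r+H)\iint\chi$. Hence $c'\eps^2/r^2\le CH+C\kappa\eps^2/r^2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Use case (B) with $\delta=\max\{\sqrt\kappa,\eps^{1/4}\}$ and $\beta=\min\{\frac14,\frac1{4q}\}$. Then $\delta^4\le\kappa^2+\eps$, and $u^\delta-u^0=O(\delta^4)$ for $d\ge d_0$. By \eqref{est}, $\eps^{-1}\int vF\,dv-u^\delta$ is $O(\delta^3+\eps|\log\delta|)$ in $L^1_{\rm loc}$. This gives the convergence of the vorticity. The last claim is Lemma \ref{lower} with $r=d_0$.
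\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Condition (ii) is equivalent to
\begin{equation}\label{cond}
\frac{\eps^2}{\kappa|\log\kappa|}\lesssim\eps\sqrt\kappa+\eps^{\gamma_0}.
\end{equation}
Assume (ii). Since $1/(2-\gamma_0)>1$, case (A) applies for some $\beta$. We have
\[
|u^\delta-u^0|\lesssim d^{-1}e^{-d^2/c_0\kappa(t+1)},\qquad\eps\kappa^2d_\delta^{-3}\le\eps\sqrt\kappa .
\]
It remains to bound $\eps^2/d_\delta^2$. If $d^2\ge\frac12c_0\kappa|\log\kappa|$, we use \eqref{cond}. Otherwise, as $\eps\le\kappa$,
\[
\frac{\eps^2}{d_\delta^2}\le\frac{\eps^2}{d\sqrt\kappa}\le\frac\eps d\sqrt\kappa\le\frac\eps de^{-\frac{d^2}{c_0\kappa(t+1)}} .
\]
This proves (i).

Assume (i), and take $r=\max\{\eps,\sqrt{c_0(T+1)\kappa|\log\kappa|}\}$. On the annulus $r\le|x-z_1|\le2r$, the first two terms in \eqref{KN} are $O(\eps\sqrt\kappa)$. Lemma \ref{lower} gives $\eps^2/r^2\lesssim\eps\sqrt\kappa+\eps^{\gamma_0}$. The right side tends to zero, so eventually $r\ne\eps$. This is \eqref{cond}.
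\end{proof}

\section{Appendix}
\begin{lemma}\label{Lam}
\emph{(i)} If $f$ is a Schwartz function with $\bar f=0$ and $\int\xi f=0$, then $\Lambda w=f$ has a Schwartz solution with $\bar w=0$. The solution operator is linear, continuous, and commutes with rotations.

\emph{(ii)} Let $\gamma>2$. There is a symmetric operator $\tilde B$ such that
\begin{equation}\label{Bbound}
\|\la\xi\ra^{-\gamma}\tilde Bw\|_{L^2}+\|\la\xi\ra^{1-\gamma}\nabla\tilde Bw\|_{L^2}\lesssim\|\la\xi\ra^\gamma w\|_{L^2},
\end{equation}
and $\mathsf Q(w):=\int(\la\xi\ra^{2\gamma}w+\tilde Bw)w\sim\|\la\xi\ra^\gamma w\|_{L^2}^2$. Moreover $\int(\la\xi\ra^{2\gamma}w+\tilde Bw)\Lambda w=0$ for compactly supported $w\in H^1$.
\end{lemma}
\begin{proof}
Let $g=G/2$. Let $\mathcal X$ and $\mathcal X_G$ be the subspaces $\{\bar w=0\}$ of $L^2(\la\xi\ra^{2\gamma}d\xi)$ and $L^2(g^{-1}d\xi)$. When $\bar\psi=0$, we have $\|\psi/|\xi|\|_{L^2}\le\|\nabla\psi\|_{L^2}$. It follows that $\mathsf K=(-\Delta)^{-1}$ is compact from $\mathcal X$ to $\dot H^1$. Also $\la\xi\ra^kg\mathsf K$ maps $\mathcal X$ to $\mathcal X_G$ for every $k$.

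The operator $\Lambda$ vanishes on radial functions. On their complement,
\[
\Lambda=\pt_\theta H,\qquad H=\Omega-g\mathsf K .
\]
The operator $H$ is bounded on $\mathcal X$ and self-adjoint on $\mathcal X_G$. Since $\mathsf K(g\xi)=\Omega\xi$, we have $\int\xi Hw=0$. By Maekawa's theorem \cite{Ma}, the kernel of $\Lambda$ in $\mathcal X_G$, hence that of $H$, is spanned by $\pt_1G$ and $\pt_2G$. We will also use
\begin{equation}\label{reg}
w=\Omega^{-1}(Hw+g\mathsf Kw).
\end{equation}
It shows that the kernel of $H$ in $\mathcal X$ is the same.

(i) The function $f_1=\pt_\theta^{-1}f$ is Schwartz and has zero first moments. We must solve $(I-\Omega^{-1}g\mathsf K)w=f_1/\Omega$. The operator is Fredholm of index zero on $\mathcal X$, with a kernel of dimension two. Its range is therefore the annihilator of the two functions $\Omega\xi_j$, and it contains $f_1/\Omega$. Choose the solution with zero first moments. Elliptic regularity for $\mathsf Kw$ and \eqref{reg} give the Schwartz bounds.

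(ii) The function $\Omega$ is smooth in $|\xi|^2$, has a negative derivative, and behaves like $1/(2\pi|\xi|^2)$ at infinity. So there is a Schwartz function $\varphi$ on $\R$, flat at $0$ and positive elsewhere, with $\varphi(\Omega)=g\la\xi\ra^{2\gamma}$. The Duhamel formula
\[
e^{i\tau H}=e^{i\tau\Omega}-i\int_0^\tau e^{i(\tau-\tau')H}g\mathsf Ke^{i\tau'\Omega}d\tau'
\]
and unitarity on $\mathcal X_G$ give $\|e^{i\tau H}\|_{\mathcal X\to\mathcal X}\lesssim\la\tau\ra$. Hence Schwartz functions of $H$ act on $\mathcal X$. Write $\varphi(x)=\int\hat\varphi(\tau)e^{i\tau x}d\tau$. The Duhamel formula in the opposite order gives $\varphi(H)=\varphi(\Omega)+gB$, where
\[
B=-i\int_\R\hat\varphi(\tau)\int_0^\tau e^{i(\tau-\tau')\Omega}\,\mathsf K\,e^{i\tau'H}\,d\tau'd\tau .
\]
Multiplication by $e^{i\tau\Omega}$ has norm $O(\la\tau\ra)$ on $\dot H^1\cap\{\bar\psi=0\}$. So $B:\mathcal X\to\dot H^1$ is compact. Consider
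\[
\mathsf q(w)=\int(\la\xi\ra^{2\gamma}w+Bw)w .
\]
On $\mathcal X_G$ it equals $\la\varphi(H)w,w\ra_{\mathcal X_G}$. By density it is symmetric and nonnegative on $\mathcal X$.

Suppose that $\mathsf q(w)=0$. Then $\varphi(H)w=0$, and so $\varphi_1(H)w=0$ for all $\varphi_1\in C_c^\infty(\R\setminus\{0\})$. Thus the Fourier transform of $\tau\mapsto e^{i\tau H}w$ is supported at $0$. This function is then a polynomial, of degree at most one by the growth bound. Hence $H^2w=0$. Using \eqref{reg} twice gives $w\in\mathcal X_G$, and self-adjointness gives $Hw=0$. Therefore $w\in\operatorname{span}(\pt_1G,\pt_2G)$.

Define
\[
\tilde Bw=B(w-\bar w)+\xi\cdot\int\xi'w(\xi')\,d\xi' .
\]
Then \eqref{Bbound} holds because $\gamma>2$. The form $\mathsf Q$ is positive definite, and it is a compact perturbation of the squared norm. It is therefore coercive. Finally, $\pt_\theta H\varphi(H)$ is skew on $\mathcal X_G$, and $\Lambda w$ has no radial part and no first moments. This gives the last identity.
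\end{proof}

\begin{lemma}\label{ghost}
There is a real self-adjoint operator $\mathcal H$ on $L^2(\R^2)$, bounded on $H^1$ and on $L^2(\la y\ra dy)$, such that for $\sigma\in H^1$ with compact support,
\[
\|\la y\ra^{-2}\pt_\theta\mathcal H\sigma\|_{\dot H^{-1}}^2\lesssim\|\la y\ra^{-2}\pt_\theta\sigma\|_{\dot H^{-1}}^2\sim-\int\mathcal H\sigma\,\la y\ra^{-2}\pt_\theta\sigma\,dy .
\]
\end{lemma}
\begin{proof}
Let $r=|y|$. Denote by $\hat\sigma(\tau,k)$ the Fourier transform of $r\sigma$ in $(\log r,\theta)$. This map is unitary on $L^2(\R^2)$. Let $\mathcal H$ have the symbol $\arctan(\tau/2k)$ for $k\ne0$, and $0$ for $k=0$. We may restrict to functions with zero angular mean.

For $|s|\le1$, the operator $r^s\mathcal Hr^{-s}$ has the bounded symbol $\arctan((\tau+is)/2k)$. So $\mathcal H$ is bounded for each of the norms $\|r^{1/2}\psi\|_{L^2}$, $\|\nabla\psi\|_{L^2}$ and $\|\nabla(r^2\psi)\|_{L^2}$. The sum of the last two is equivalent to $\|\nabla(\la y\ra^2\psi)\|_{L^2}$. The first inequality follows by duality.

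Put $\phi=\la y\ra^{-2}\sigma$. Since $\mathcal H\pt_\theta$ is skew,
\[
\int\mathcal H\sigma\,\pt_\theta\phi=\int(r^{-1}\mathcal Hr)(r\phi)\,\pt_\theta(r\phi)=\sum_{k\ne0}\int k\operatorname{Im}\arctan\Big(\frac{\tau-i}{2k}\Big)|\widehat{r\phi}|^2d\tau .
\]
The multiplier is comparable to $-k^2/(k^2+\tau^2)$. So the sum is comparable to $-\|\pt_\theta\phi\|_{\dot H^{-1}}^2$.
\end{proof}

The last lemma uses the notation and conventions of Section \ref{s3}.

\begin{lemma}\label{led}
Let $a=(b,p)$, with $b$ curl-free, solve
\[
\pt_sb+M^{-1}\nabla p-\tfrac43\kappa\eta_0\Delta b=\mathbb Qf_b,\qquad\pt_sp+\tfrac5{3M}\dv b-\tfrac23\kappa\eta_1\Delta p=f_p .
\]
Then, with $f=(f_b,f_p)$,
\[
\|\vr_*^{-1/2}a\|+R^{-1/2}\big(\sup_t\|a\|_{L^2_X}+\sqrt\vt\,\|\nabla a\|\big)\lap m\|\vr_*^{1/2}f\| .
\]
\end{lemma}
\begin{proof}
Fix $l\in(0,\frac12)$, and let $I=\|\vr_*^lf\|\,\|\vr_*^{-l}a\|$. The energy identity gives
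\begin{equation}\label{en}
\sup_t\|a\|_{L^2_X}^2+\vt\|\nabla a\|^2\lesssim\delta^{-2}I=mRI .
\end{equation}
Partition the frequency plane into finitely many double cones of small aperture. After a rotation, one of them is $\{|\zeta_2|\le\iota|\zeta_1|\}$. Let $\Pi$ be the projection onto it, and write $\Pi a=(b_1,b_2,p_1)$. Fix $i$, and let $\mathsf w=\min\{\la X_1-Z_{i,1}\ra,R\}^{-2l}$.

On every line, the weights $\mathsf w$ and $\vr_*^{\pm2l}$ satisfy the $A_2$ condition uniformly. Hence the Hilbert transform in any direction is bounded for these weights \cite[Ch.~V]{St}. The same is true of $\mathbb Q$, and of $\Pi$, whose symbol is $\frac12(1+\operatorname{sgn}(\iota\zeta_1-\zeta_2)\operatorname{sgn}(\iota\zeta_1+\zeta_2))$. On the cone,
\[
\frac{\zeta_2}{\zeta_1}=\frac12\int_{-\iota}^\iota\operatorname{sgn}(\zeta_1)\operatorname{sgn}(\zeta_2-\tau\zeta_1)\,d\tau .
\]
As $b$ is curl-free, this gives $\int\mathsf wb_2^2\le C_l\iota^2\int\mathsf wb_1^2$.

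Let $\varphi$ be the odd function of $X_1-Z_{i,1}$ with $\varphi'=\mathsf w-R^{-2l}\ge0$. Then $|\varphi|\lesssim R^{1-2l}$. Using $\pt_2b_1=\pt_1b_2$, we find
\[
\pt_s\int\varphi p_1b_1=\frac1{2M}\int\varphi'\Big(p_1^2+\frac53b_1^2-\frac53b_2^2\Big)-\delta z_{i,1}'\int\varphi'p_1b_1+\cdots .
\]
The dots are the source and diffusion terms. By \eqref{en}, their time integral and the boundary terms are $O(R^{1-2l}I)$. Take $\iota$ small, and recall that $M\delta\ll1$. Then
\[
\|\mathsf w^{1/2}\Pi a\|^2\lesssim R^{-2l}\|a\|^2+MR^{1-2l}I\lesssim mR^{1-2l}I .
\]
The sum of the weights $\mathsf w$ over $i$ dominates $\vr_*^{-2l}$. Summing over $i$ and over the cones gives $\|\vr_*^{-l}a\|\lesssim mR^{1-2l}\|\vr_*^lf\|$. Combine this with \eqref{en}, and take $l$ close to $\frac12$.
\end{proof}

\end{document}
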